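\documentclass[12pt, leqno]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\MIC}{\mathrm{MIC}}
\newcommand{\HIG}{\mathrm{HIG}}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
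\newcommand{\len}{\operatorname{length}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ol}{\overline}

\begin{document}
\title{A global Ogus-Vologodsky correspondence modulo $p^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective scheme over $W(\ol{\mathbb F}_p)$. For every $n$ we construct an equivalence between Higgs bundles and flat bundles on $X\otimes\Z/p^n\Z$. It applies to the bundles whose reductions modulo $p$ are iterated extensions of stable periodic ones, with level and number of steps small compared with $p$. No lift of Frobenius is assumed, and neither side carries an additional structure. For $n=1$ the equivalence is the inverse Cartier transform. Under explicit bounds on $p$, it commutes with pull-backs and tensor products and identifies Higgs cohomology with de Rham cohomology. We show by examples that periodicity cannot be omitted.
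\end{abstract}

\tableofcontents

\section*{Introduction}

Simpson \cite{simpson} attaches a Higgs bundle to every flat bundle on a complex projective manifold, compatibly with pull-backs, tensor products and cohomology. Ogus and Vologodsky \cite{ov} found the counterpart in characteristic $p$. On a smooth variety lifted modulo $p^2$, their inverse Cartier transform $C^{-1}$ is an equivalence between Higgs modules and integrable connections which are nilpotent of small exponent, and it preserves cohomology in small dimension.

Shiho \cite{shiho} looked for such a correspondence modulo $p^n$. From a chain of lifts of Frobenius he built a functor from Higgs modules to connections which passes through $p^m$-connections for $m=n,\dots,1$. He proved that the last step, from $p$-connections to connections, is an equivalence on quasi-nilpotent objects. He showed that the other steps are not, and asked whether an equivalence can be obtained under further assumptions \cite[\S1]{shiho}. For unipotent objects and special lifts of Frobenius he obtained equivalences between consecutive levels after inverting $p$.

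Later work has mostly concerned the last step. Xu \cite{xu}, building on Oyama \cite{oyama}, globalized it for $p$-connections equipped with a stratification. See \cite{fersi} for the logarithmic case and \cite{bhatt} for a prismatic approach. Lan, Sheng and Zuo \cite{lsz2} lifted $C^{-1}$ to a functor on graded Higgs modules modulo $p^n$ equipped with a filtered connection modulo $p^{n-1}$. They used it to describe Fontaine-Faltings modules by periodic Higgs-de Rham flows. None of these constructions is an equivalence defined on plain Higgs bundles modulo $p^n$ for $n\ge2$.

We construct such an equivalence here. As over $\mathbb C$, it is global in nature. Let $X$ be smooth and projective of relative dimension $d$ over $W=W(\ol{\mathbb F}_p)$, and put $X_n=X\otimes\Z/p^n\Z$. Let $\HIG^{w,\ell}(X_n)$ be the category of Higgs bundles on $X_n$ whose reduction modulo $p$ has a filtration with $\ell$ steps, each a direct sum of stable periodic Higgs bundles of level $\le w$. Define $\MIC^{w,\ell}(X_n)$ in the same way with flat bundles. The condition is imposed only modulo $p$, and the bundles need not be graded or filtered. Within the bounds $w$ and $\ell$, these categories contain the unipotent bundles and all lifts to $X_n$ of periodic bundles.

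Our main result (Theorem \ref{main}) says that, if $\ell\ge2$ and $2\ell(w+1)+2<p$, there are for all $n$ equivalences
$$\Psi_n:\HIG^{w,\ell}(X_n)\lra\MIC^{w,\ell}(X_n),\qquad
\Phi_n:\MIC^{w,\ell}(X_n)\lra\HIG^{w,\ell}(X_n).$$
The first is Frobenius-linear and lifts $C^{-1}$. The second is $W$-linear and sends a Fontaine-Faltings module to its graded Higgs bundle, as Simpson's correspondence does for a variation of Hodge structure. In rank $\le r$, where $r\ge2$, both commute with pull-backs and tensor products if $2r^3+2<p$. If $2\ell(w+1)+d<p$, they identify de Rham and Higgs cohomology modulo $p^n$ (Theorem \ref{coh}). Such a comparison was known for $n=1$ \cite{di}, \cite{ov}, for constant coefficients \cite{fm}, \cite{kato}, and for Fontaine-Faltings modules \cite{faltings}, \cite{xu}. We do not claim that the bounds on $p$ are optimal. Some hypothesis beyond semistability is needed, however: Examples \ref{ex1} and \ref{ex2} show that without periodicity the theorem fails already in rank one.

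The idea of the proof is the following. The extensions of finitely many stable periodic bundles, as $\lambda$-connections, are the modules over a non-commutative graded $W[\lambda]$-algebra $R$. We enlarge $R$ to an algebra $S$ in which long products are divided by $p$, so that the universal $p$-connection has an inverse Cartier transform. This gives a surjection from the fibre of $S$ at $\lambda=1$ to the Frobenius twist of its fibre at $\lambda=p$. A count of lengths shows that it is bijective, so $S$ is an algebra in Fontaine-Laffaille modules. Its weights are not bounded in terms of $p$, but Wintenberger's splitting of the Hodge filtration \cite{w} needs no such bound. It identifies the fibres of $S$ at $\lambda=0$, $p$ and $1$.

Several ingredients are borrowed. The local formula for the transform is Shiho's, and its gluing by Taylor series follows \cite{faltings}, \cite{lsz2}, \cite{xu}. Iterated universal extensions are used as in \cite{aik}, \cite{kawamata}. The count of lengths and the homotopies of Section 5 go back to \cite{di}, \cite{fm}, \cite{kato}. The comparison of the fibres of $S$ is an analogue of Simpson's isosingularity theorem \cite{simpson2}; for $p$-adic Hodge structures on fundamental groups with rational coefficients see \cite{olsson}.

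Section 1 contains the definitions, the main theorem and the examples. In Section 2 we construct $R$. In Section 3 we introduce divided algebras and define the inverse Cartier transform with coefficients in them. Section 4 proves the main theorem, and Section 5 treats cohomology.

\section*{Convention}
We put $k=\ol{\mathbb F}_p$, $W=W(k)$ and $W_n=W/p^n$. We write $\sigma$ for the Frobenius of $W$ and $\sigma^*=W\otimes_{\sigma,W}-$. The scheme $X$ is connected, smooth and projective of relative dimension $d\ge1$ over $W$; its $p$-adic completion is also denoted by $X$. We fix $x\in X(W)$ and a polarization, and stability means slope stability. The ring $\Lambda=W[\lambda]$ is graded by $\deg\lambda=1$. For a $\Lambda$-module $Q$ and $c\in W$ we put $Q(c)=Q/(\lambda-c)Q$. Algebras are associative and need not be commutative.

\section{Periodic bundles and the main theorem}

In this section we recall periodic flows, state the main theorem and explain why periodicity is assumed.

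For $c\in W$, a $c$-connection on an $\cO_X$-module $G$ is a $W$-linear map $\nabla:G\to G\otimes\Omega^1_X$ with $\nabla(fe)=f\nabla e+c\,e\otimes df$. In local coordinates we write $\nabla=\sum\theta_i\,dt_i$. We always assume integrability, that is, the $\theta_i$ commute. Vector bundles with a $c$-connection are called Higgs bundles if $c=0$ and flat bundles if $c=1$. A graded $\lambda$-connection on a graded $\cO_X[\lambda]$-module $\cG$ is defined likewise, with $\Lambda$-linear $\theta_i$ of degree $1$. Then $\cG(c)$ has a $c$-connection.

Let $G$ have a $p$-connection. Let $g:T\to X$ be a $\sigma$-linear morphism from a smooth formal $W$-scheme whose differential is divisible by $p$. Following \cite{shiho}, we give $g^*G$ the integrable connection
\begin{equation}\label{nabla}
\nabla(g^*e)=\sum_i g^*(\theta_ie)\otimes p^{-1}d(g^*t_i).
\end{equation}
If $g'\equiv g \bmod p$ and the operators $\theta^\alpha/\alpha!$ are defined on $G$, we put
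\begin{equation}\label{taylor}
\epsilon_{g,g'}({g'}^*e)=\sum_\alpha h^\alpha g^*\Bigl(\frac{\theta^\alpha}{\alpha!}e\Bigr),\qquad h_i=p^{-1}({g'}^*t_i-g^*t_i).
\end{equation}
Let $G$ be a Higgs sheaf on $X_1$ with $\theta^\alpha=0$ for $|\alpha|\ge p-1$. Then $C^{-1}(G)$ is obtained by gluing the $F^*G$, for local lifts $F$ of the absolute Frobenius, by \eqref{taylor} summed over $|\alpha|<p$. Up to the sign of the Higgs field this is the functor of \cite[Theorem 2.8]{ov}; see \cite{lsz1}. It is exact and fully faithful, and it multiplies degrees by $p$. It commutes with pull-back by morphisms defined over $W$, and with tensor products as long as the sum of the exponents of nilpotence is less than $p$.

A Hodge filtration of level $\le w$ on a flat bundle $V$ is a Griffiths transverse filtration by subbundles with $\Fil^0=V$ and $\Fil^{w+1}=0$. Its Rees module $\cV=\bigoplus_i\lambda^{-i}\Fil^i$ has the graded $\lambda$-connection $\lambda\nabla$, and $\cV(1)=V$, $\cV(0)=\gr V$.

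\begin{definition}[\cite{lsz2}]
Let $w\le p-2$. A periodic flow of level $\le w$ is a family $(V_i)_{i\in\Z/f\Z}$, $f\ge1$, of flat bundles on $X_1$ with Hodge filtrations of level $\le w$ and isomorphisms $C^{-1}(\gr V_i)\cong V_{i+1}$. The flat bundles $V_i$ and the Higgs bundles $\gr V_i$ are then called periodic of level $\le w$.
\end{definition}

Recall that a non-zero morphism between stable bundles of degree $0$ is an isomorphism.

\begin{lemma}\label{jh}
Let $(V_i)$ be a periodic flow of level $\le w$, with Rees modules $\cV_i$.
\begin{enumerate}
\item[(1)] All $V_i$ and $\gr V_i$ are semistable of degree $0$. If one of them is stable, all are. In that case the filtration on $V_i$ is, up to shift, the only one with stable graded bundle, and after a shift its level is less than the rank.
\item[(2)] $\cV_0$ is an iterated extension of Rees modules of stable periodic flat bundles of level $\le w$.
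\end{enumerate}
\end{lemma}

\begin{proof}
(1) For a $\nabla$-stable subsheaf $H\subset V_i$ put $H^+=C^{-1}(\gr H)\subset V_{i+1}$. Then $\deg H^+=p\deg\gr H=p\deg H$, so $\deg V_i=0$. Degrees of subsheaves are bounded above, so $V_i$ is semistable. Applying $C^{-1}$ to Higgs subsheaves, we see that $\gr V_i$ is semistable too. Failure of stability passes from $V_i$ to $\gr V_i$ and then to $V_{i+1}$, hence around the cycle.

In the stable case $\gr V_i$ is indecomposable, so its grading has no gaps. Let $\cV'$ come from another filtration with $\cV'(0)$ stable, shifted so that $\cV_i\subset\cV'$ and $\cV_i\not\subset\lambda\cV'$. Then $\cV_i(0)\to\cV'(0)$ is non-zero, hence bijective, and $\cV_i=\cV'$.

(2) Suppose that $V_0$ is not stable, and take $H\subset V_0$ of degree $0$ and of rank $r$ with $0<r<\operatorname{rank}V_0$. Let $H_0,H_1,\dots$ be the saturations of $H,H^+,H^{++},\dots$. They have degree $0$ and are defined over one finite field. By Grothendieck's boundedness lemma \cite[1.7.9]{hl} there are only finitely many of them. So, after changing $H$ and enlarging $f$, we may assume $H_{i+f}=H_i$.

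The Rees module $\cH_i$ of $H_i$ is a saturated subsheaf of $\cV_i$ on $X_1\times\mathbb A^1$. The zero scheme of the Pl\"ucker map $\det\cH_i\to\bigwedge^r\cV_i$ has a homogeneous ideal. Hence its specializations $\mathfrak a_i$ at $\lambda=1$ and $\mathfrak b_i$ at $\lambda=0$ satisfy $\mathfrak b_i\subset\mathfrak a_i$. The subsheaves $\gr H_i$ and $H_i^+$ have degree $0$, so they are saturated in codimension one. Thus $\mathfrak b_i$ and $\mathfrak a_{i+1}$ are the ideals of their Pl\"ucker maps. Locally $H_i^+=F^*\gr H_i$, so $\mathfrak a_{i+1}=\mathfrak b_i^{[p]}$.

It follows that $\mathfrak a_i\subset\mathfrak a_i^{[p^f]}$, so all $\mathfrak a_i$ and $\mathfrak b_i$ are the unit ideal. Hence $\cH_i$ is a subbundle, and $(H_i)$ and $(V_i/H_i)$ are periodic flows. We conclude by induction on the rank.
\end{proof}

\begin{definition}
$\MIC^{w,\ell}(X_n)$ is the full category of flat bundles $V$ on $X_n$ such that $V/pV$ has a filtration with $\ell$ graded pieces, each a (possibly zero) direct sum of stable periodic flat bundles of level $\le w$. We define $\HIG^{w,\ell}(X_n)$ in the same way with Higgs bundles.
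\end{definition}

By Lemma \ref{jh}, these categories contain every lift to $X_n$ of a periodic bundle of level $\le w$ and rank $\le\ell$.

Let $V$ be a flat bundle on $X_n$ with a Hodge filtration of level $\le w\le p-2$ and Rees module $\cV$. On $\cV$ the operator $\theta^\alpha$ is divisible by $\lambda^{|\alpha|-w}$ for $|\alpha|\ge w$. So \eqref{taylor} makes sense on $\cV(p)$ if we read $\theta^\alpha/p^j$ as $\theta^\alpha/\lambda^j$, and we obtain a flat bundle $C^{-1}(\cV(p))$. A structure of Fontaine-Faltings module on $V$ is an isomorphism $V\cong C^{-1}(\cV(p))$; see \cite[II]{faltings}, \cite[\S2]{lsz2}.

\begin{theorem}\label{main}
Let $w\ge0$, $\ell\ge2$ and $2\ell(w+1)+2<p$. For every $n\ge1$ there are equivalences of categories
$$\Psi_n:\HIG^{w,\ell}(X_n)\lra\MIC^{w,\ell}(X_n),\qquad
\Phi_n:\MIC^{w,\ell}(X_n)\lra\HIG^{w,\ell}(X_n),$$
which are $\sigma$-linear and $W$-linear respectively. They preserve ranks and short exact sequences and commute with reduction from $X_{n+1}$ to $X_n$. Up to canonical isomorphism they do not depend on $w$, $\ell$ or $x$. Moreover:
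\begin{enumerate}
\item[(1)] $\Psi_1\cong C^{-1}$.
\item[(2)] If $V\in\MIC^{w,\ell}(X_n)$ underlies a Fontaine-Faltings module of level $\le w$, then $\Phi_n(V)\cong\gr V$ and $\Psi_n(\gr V)\cong V$.
\item[(3)] Let $(w,\ell)=(r-1,r)$ with $2r^3+2<p$. On bundles of rank $\le r$, both functors commute with pull-back by morphisms of smooth projective $W$-schemes. They also commute with tensor products of total rank $\le r$.
\item[(4)] If $w=0$, then $\Phi_n$ preserves the underlying vector bundle, functorially.
\end{enumerate}
\end{theorem}

By Grothendieck's existence theorem, the equivalences pass to the limit and apply to bundles on $X$ itself. Here is another consequence.

\begin{corollary}
Let $p\ge7$, and let $G$ be a vector bundle on $X_n$ of rank $\le(p-3)/2$. Assume that $G/pG$ is isomorphic to its pull-back by a positive power of Frobenius. Then $G$ has a canonical integrable connection, and every morphism between two such bundles is horizontal.
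\end{corollary}

\begin{proof}
Apply (4) to $\Phi_n^{-1}(G,0)$, with $\ell=(p-3)/2$.
\end{proof}

The next two examples concern Higgs bundles $(L,0)$ with $L$ a torsion line bundle. These are stable and nilpotent and have numerically trivial Chern classes.

\begin{example}\label{ex1}
Let $X$ be the canonical lift of an ordinary elliptic curve. Let $L$ be a line bundle of order $p$ on $X$ whose reduction $L_1$ is non-trivial. Then $C^{-1}(L_1,0)\cong(\cO,d+\omega)\bmod p$ for a generator $\omega$ of $H^0(X,\Omega^1_X)$. A flat line bundle on $X_2$ which is trivial modulo $p$ has trivial $p$-th power. So the $p$-th power of any lift of $C^{-1}(L_1,0)$ to $X_2$ is $(\cO,d+p\omega)$, which is non-trivial. Hence no lift of $C^{-1}$ modulo $p^2$ on the powers of $(L,0)$ commutes with tensor products.
\end{example}

\begin{example}\label{ex2}
The Godeaux-Serre construction for $\mu_{p^2}$ gives an $X$ with $\mathrm{Pic}^\tau_{X/W}=\Z/p^2\Z$ \cite[\S4.2]{raynaud}. Let $L$ be a generator. The map $c_1:\mathrm{NS}(X_1)\otimes\Z_p\to H^2_{\rm crys}(X_1/W)$ is injective \cite[II.5.8, II.5.14]{illusie}. So $c_1(L_1^p)\ne0$ in $H^2_{\rm crys}(X_1/W_n)$ for large $n$, and then no lift of $L_1^p$ to $X_n$ has an integrable connection. Thus $(L_1,0)$ lifts to every $X_n$, but $C^{-1}(L_1,0)$ does not. In this case $C^{-1}$ has no lift even as a map on objects.
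\end{example}

\section{The universal $\lambda$-connection}

In this section we describe extensions of stable periodic bundles as modules over an algebra, for all values of $\lambda$ at once.

Let $A$ be a $W$-algebra killed by a power of $p$. An \emph{$A$-line bundle} is a locally free right $\cO_X\otimes_WA$-module $\cF$ of rank one. Connections on it are assumed $A$-linear, and a \emph{framing} is a basis of $x^*\cF$. If $A$ is a graded $\Lambda$-algebra, local bases and framings are taken in degree $0$.

Fix a finite set $\Sigma=\{V_i\}$ of pairwise non-isomorphic stable periodic flat bundles of level $\le w$ which is permuted by $V\mapsto C^{-1}(\gr V)$. Let $\cV_i$ be the Rees modules. The stable Higgs bundles $E_i=\cV_i(0)=\cV_i(p)$ are pairwise non-isomorphic as well. Put
$$\ol R=\prod_i\End_{k[\lambda]}(x^*\cV_i),\qquad \cE_1=\bigoplus_i\cV_i\otimes_{k[\lambda]}(x^*\cV_i)^\vee.$$
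Then $\cE_1$ is a framed graded $\ol R$-line bundle with $\lambda$-connection. We call $\cE_1\otimes_{\ol R}Q$ \emph{elementary}, for any graded $\ol R$-module $Q$. By Morita equivalence these are the objects $\bigoplus\cV_i\otimes_{k[\lambda]}Q_i$. Let $\cC$ be the category of graded $\lambda$-connections on $X$ which have a finite filtration with elementary quotients. The least number of steps is called the \emph{depth}.

\begin{lemma}\label{cat}
\begin{enumerate}
\item[(1)] The functor $Q\mapsto\cE_1\otimes Q$ is exact and fully faithful.
\item[(2)] $\cC$ is closed under kernels, cokernels and extensions. The functor $x^*$ is exact on $\cC$ and kills no non-zero object.
\item[(3)] Let $\cG$ be an iterated extension of objects $\cE_1\otimes Q'$ with $Q'$ finitely generated. Then $Q\mapsto\Ext^1(\cG,\cE_1\otimes Q)$ commutes with products and filtered colimits of graded modules.
\end{enumerate}
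\end{lemma}

\begin{proof}
The \v Cech-de Rham complex of $\cV_j^\vee\otimes\cV_i$ is a bounded complex of flat graded $k[\lambda]$-modules with finitely generated cohomology. It is quasi-isomorphic to a bounded complex $K$ of finite free graded modules whose differential is divisible by $\lambda$. Among $\lambda$-connections on $X_1$, the group $\Ext^q(\cV_j,\cV_i\otimes Q)$ is the degree $0$ part of $H^q(K\otimes Q)$. Reducing modulo $\lambda$ shows that $K^q=0$ for $q<0$ and that $K^0$ has rank $\dim\Hom(E_j,E_i)=\delta_{ij}$. For $i=j$, the identity is a cocycle generating $K^0$. This gives (1), by taking free presentations.

The same groups commute with products and filtered colimits in $Q$. So do the Ext groups over $X$, by the change of rings sequence $\cdots\to\Ext^q_{X_1}\to\Ext^q_X\to\Ext^{q-1}_{X_1}\to\cdots$. Since $Q'$ has a finite projective resolution, (3) follows from the five lemma.

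For (2), let $f:\cG\to\cH$ be a morphism in $\cC$. First let $\cH$ be elementary, and let $\cG'\subset\cG$ be the first step of a filtration. By (1), the kernel, image and cokernel of $f|_{\cG'}$ are elementary. We conclude by induction on the depth of $\cG$, applied to $\cG/\cG'\to\cH/f(\cG')$. The general case follows by induction on the depth of $\cH$. Finally, local equations of $x$ are Koszul-regular on elementary objects, and $x^*(\cE_1\otimes Q)=Q$.
\end{proof}

\begin{proposition}\label{univ}
There is a tower of graded $\Lambda$-algebras $R_N$, finite over $\Lambda$, with $R_1=\ol R$ and $R_N=R_{N'}/I^N$ for $N'\ge N$, where $I$ is the kernel of the map to $\ol R$. There are compatible framed graded $R_N$-line bundles $\cE_N$ with $\lambda$-connection. They have the following properties, where an $R$-module means an $R_N$-module for some $N$.
\begin{enumerate}
\item[(1)] $M\mapsto\cE\otimes_RM$ is an equivalence from graded $R$-modules to $\cC$.
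\item[(2)] For $c\in\{0,1,p\}$, the functor $M\mapsto\cE(c)\otimes_{R(c)}M$ is an equivalence from $R(c)$-modules of finite length to iterated extensions of the $c$-connections $\cV_i(c)$.
\end{enumerate}
In both cases the quasi-inverse is $x^*$.
\end{proposition}

\begin{proof}
We construct surjections $\cE_N\to\cE_1$ in $\cC$ such that $\Hom(\cE_N,\cE_1\otimes Q)=\Hom(\cE_1,\cE_1\otimes Q)$ for all $Q$. Suppose $\cE_N$ is given. This group is exact in $Q$, so $\Ext^1(\cE_N,\cE_1\otimes-)$ is left exact. By Lemma \ref{cat}(3) and the special adjoint functor theorem, it is represented by a finitely generated graded module $Q_N$. Let
$$0\lra\cE_1\otimes Q_N\lra\cE_{N+1}\lra\cE_N\lra0$$
be the universal extension. The connecting map $\Hom(Q_N,Q)\to\Ext^1(\cE_N,\cE_1\otimes Q)$ is bijective. So $\cE_{N+1}$ has the required property, and every extension of $\cE_N$ by an elementary object splits over $\cE_{N+1}$.

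Choose compatible lifts $e_N\in x^*\cE_N$ of $1\in\ol R$ in degree $0$. For $\cG\in\cC$, evaluation at $e_N$ maps morphisms $\cE_N\to\cG$ of any degree injectively to $x^*\cG$, by induction on the depth. It is bijective if $\cG$ has depth $\le N$. Indeed, let $\cG'$ be the first step. A homogeneous element of $x^*\cG$ gives a morphism $\cE_{N-1}\to\cG/\cG'$ by induction. This lifts to $\cE_N\to\cG$, and we correct the lift by a morphism to $\cG'$.

In particular $R_N:=x^*\cE_N$ is the opposite of the graded endomorphism algebra of $\cE_N$, and it acts on $x^*\cG$ if $\cG$ has depth $\le N$. For a graded $R_N$-module $M$, the object $\cE_N\otimes M$ is a cokernel of a morphism between direct sums of shifts of $\cE_N$. So it lies in $\cC$ and has fibre $M$. The map $\cE_N\otimes x^*\cG\to\cG$ is bijective on fibres, hence bijective. This proves (1).

Elementary objects correspond to modules killed by $I$, so objects of depth $\le N$ correspond to modules killed by $I^N$. Hence $R_N=R_{N'}/I^N$. By exactness, $\cE_NI^j/\cE_NI^{j+1}=\cE_1\otimes I^j/I^{j+1}$. So any lift of a local basis of $\cE_1$ is a local basis of $\cE_N$.

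For (2), let $z$ have degree $1$. The functor $(G,\nabla)\mapsto(G[z^{\pm1}],z\nabla)$ identifies $c$-connections with graded $\lambda$-connections having an automorphism $z$ of degree $1$ such that $\lambda=cz$. The same recipe describes $R(c)$-modules by graded $R$-modules. Since $\cV_i(c)[z^{\pm1}]\cong\cV_i\otimes_{k[\lambda]}k[z^{\pm1}]$ is elementary, (2) follows from (1).
\end{proof}

Thus a framed graded $A$-line bundle with $\lambda$-connection which lies in $\cC$ is induced from $\cE$ by a unique graded homomorphism $R\to A$. The same holds for $c$-connections and $R(c)$, with $A$ of finite length.

Locally $\cE(c)\otimes M\cong\cO_X\otimes_WM$. So the objects of $\HIG^{w,\ell}(X_n)$ and $\MIC^{w,\ell}(X_n)$ built from $\Sigma$ correspond, for $c=0$ and $c=1$ respectively, to the finitely generated $R(c)$-modules such that
\begin{equation}\label{cond}
M\text{ is free over }W_n\quad\text{and}\quad I^\ell M\subset pM.
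\end{equation}

\section{Inverse Cartier transform with divided coefficients}

The series \eqref{taylor} has no meaning for $\cE(p)$, since it involves division by $p$. In this section we add to the coefficient algebra an operation which gives it a meaning. This does not change the modules satisfying \eqref{cond}.

\subsection{Divided algebras}

\begin{definition}
Let $\ell\ge2$. An \emph{$\ell$-divided algebra} over $W$ or $\Lambda$ is an algebra $A$ with a two-sided ideal $I\ni p$ and a bimodule map $\gamma:I^{\otimes_A2\ell}\to I$ such that
$$p\,\gamma(y_1,\dots,y_{2\ell})=y_1\cdots y_{2\ell},\qquad I^{[N]}=0\ \text{ for some }N.$$
Here $I^{[N]}$ is the ideal spanned by the expressions formed from at least $N$ elements of $I$ by means of products and $\gamma$.

A \emph{morphism} to it from an $\ell'$-divided algebra $(A',I',\gamma')$ is an algebra homomorphism $v$ with the following property for some integer $1\le b\le\ell'/\ell$. We have $v(I')^b\subset I$, and $v\gamma'(y_1,\dots,y_{2\ell'})$ is obtained by multiplying the $v(y_i)$ in $2\ell$ consecutive groups of at least $b$ factors and applying $\gamma$.
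\end{definition}

For $\ell'=\ell$, a morphism is just a homomorphism preserving $I$ and $\gamma$.

\begin{lemma}\label{env}
Let $T$ be a graded $\Lambda$-algebra, finite over $\Lambda$. Let $I\ni p$ be a homogeneous nilpotent ideal such that $T/I$ is free over $k[\lambda]$, and let $N\ge2$. There is a universal homomorphism $(T,I)\to(S,I_S)$ to an $\ell$-divided $\Lambda$-algebra with $I_S^{[N]}=0$. The algebra $S$ is graded, finite over $\Lambda$, and generated by $T$ under $\gamma$. We have $S/I_S=T/I$ and $S/I_S^{[2]}=T/I^2$. For $c\in W$, the map $T(c)\to S(c)$ has the same universal property over $W$.
\end{lemma}

We call $S$ the \emph{envelope} of $T$.

\begin{proof}
Consider $T$-bimodules $L$, central over $\Lambda$, with an associative product, a $2\ell$-ary operation $\gamma$ and a bimodule map $\iota:I\to L$. We require that both operations be balanced and two-sided linear for the multiplications by $T$ and $L$. We also require that $\iota(t)y=ty$ and $y\iota(t)=yt$, that $p\gamma$ be the product, and that all expressions in at least $N$ elements vanish. These are multilinear identities, so there is an initial such $L$, and it is graded. It is spanned by the expressions in fewer than $N$ elements of $\iota(I)$, so it is finite over $\Lambda$.

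Put $S=(T\oplus L)/\{(t,-\iota t)\mid t\in I\}$ and $I_S=L$. This has the universal property, and $S/I_S=T/I$. The map $T/I^2\to S/I_S^{[2]}$ is surjective. It has a left inverse because $T/I^2$ is divided, with $\gamma=0$. Finally, $\lambda-c$ is injective on $S/I_S$. So $I_S(c)$ is an ideal of $S(c)$, to which $\gamma$ descends. The universal property of $S(c)$ follows by regarding $W$-algebras as $\Lambda$-algebras via $\lambda\mapsto c$.
\end{proof}

A module $M$ over an $\ell$-divided algebra is called \emph{admissible} if it satisfies \eqref{cond} and
\begin{equation}\label{adm}
\gamma(y_1,\dots,y_{2\ell})e=y_1\cdots y_\ell\,e'\quad\text{whenever}\quad pe'=y_{\ell+1}\cdots y_{2\ell}\,e.
\end{equation}
Under \eqref{cond}, such an $e'$ exists and is unique modulo $p^{n-1}M$, and $y_1\cdots y_\ell$ kills $p^{n-1}M$.

\begin{lemma}\label{modules}
In Lemma \ref{env}, let $N\ge3n\ell$. Then restriction is an isomorphism from the category of admissible $S$-modules free over $W_n$ to the category of $T$-modules satisfying \eqref{cond}. The same holds for graded modules, and for $S(c)$ and $T(c)$.
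\end{lemma}

\begin{proof}
By \eqref{adm}, an admissible action of $S$ is determined by that of $T$. It is preserved by $T$-linear maps, and it is graded if the action of $T$ is. It remains to prove existence.

Put $M^i=I^iM+pM$, so that $M^\ell=pM$. Let $\mathfrak a$ be the algebra of endomorphisms preserving all $M^i$. Let $\mathfrak p$ be the ideal of those sending $M^i$ into $M^{i+1}$ for $0\le i<\ell$. Write $M=\tilde M/p^n$ with $\tilde M$ free over $W$. Pull back the filtration to $\tilde M$ and extend it by $\tilde M^{i+\ell}=p\tilde M^i$. Any $W$-linear lift $\tilde y$ of $y\in\mathfrak p$ raises this filtration by $1$.

The operation defined on $\mathfrak p$ by \eqref{adm} is the reduction of $p^{-1}\tilde y_1\cdots\tilde y_{2\ell}$. So it is a balanced $\mathfrak a$-bimodule map with values in $\mathfrak p$, and $p\gamma$ is the product. An expression in $j$ elements involves $\gamma$ at most $j/(2\ell-1)$ times, so it raises the filtration by at least $j-\ell j/(2\ell-1)\ge j/3$. Hence $\mathfrak p^{[3n\ell]}=0$, and $T\to\mathfrak a$ extends to $S$.
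\end{proof}

\subsection{The transform}

Let $\cP$ be the sheaf of $W$-linear endomorphisms of $\cO_X$. Let $D=\bigoplus\cO_X\theta^\alpha\subset\cP$ be the subring generated by $\cO_X$ and the $\theta_i=p\,\partial/\partial t_i$. Its modules are the $p$-connections; it is the ring of operators of level $-1$ of \cite{shiho}. Let $J$ be the two-sided ideal generated by $z_0=p$, $z_1=\theta_1,\dots,z_d=\theta_d$. Then $J^j$ is generated as a left ideal by the monomials $z^\beta$ of degree $j$. For $\nu\ge1$, consider the subring
$$D_\nu=D[p^{-1}J^\nu]=\bigoplus_\alpha p^{-\lfloor|\alpha|/\nu\rfloor}\cO_X\theta^\alpha$$
of $D[1/p]$. It does not depend on the coordinates.

Let $(A,I,\gamma)$ be an $\ell$-divided $W$-algebra, and let $\cF$ be an $A$-line bundle with $p$-connection. We call $\cF$ \emph{small} if there is an $a\ge1$ with
$$2\ell a+2<p,\qquad \theta^\alpha\cF\subset\cF I\quad\text{for }|\alpha|=a.$$
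Assume this, and choose $\nu$ with $2\ell a<\nu\le p-2$. A local basis of $\cF$ gives a homomorphism $\rho:D\to\cP\otimes_WA$ with $\rho(J^a)\subset\cP\otimes I$. Since $\cP$ is flat over $W$, we may extend $\gamma$ to the ideal $\cP\otimes I$ by multiplying the factors in $\cP$.

\begin{lemma}\label{action}
The map $\rho$ extends uniquely to a ring homomorphism on $D_\nu$ such that
\begin{equation}\label{rho}
\rho(p^{-1}y_1\cdots y_{2\ell})=\gamma(\rho y_1,\dots,\rho y_{2\ell})
\end{equation}
whenever $y_i\in J^{a_i}$, $a_i\ge a$ and $\sum a_i\ge\nu$. This defines a global action of $D_\nu$ on $\cF$, compatible with changes of $a$ and $\nu$.
\end{lemma}

\begin{proof}
Uniqueness is clear. It implies the last sentence, because $\gamma$ commutes with conjugation by units. For existence we write $z_i$ also for $\rho(z_i)$.

Let $u$ be a word in the $z_i$ of length $\ge2\ell a$. Cut it into $2\ell$ consecutive blocks of length $\ge a$ and apply $\gamma$. Since $\gamma$ is balanced, the result $[u]$ does not depend on the cut. We have $z_i[u]=[z_iu]$, $[u]z_i=[uz_i]$ and $p[u]=u$. If the length exceeds $2\ell a$, any two adjacent letters lie in one block for some cut. Then $[u]$ depends only on the monomial defined by $u$.

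For $|\beta|,|\beta'|\ge\nu$, the product $[z^\beta][z^{\beta'}]$ depends only on $\beta+\beta'$. Indeed, we can take a letter out of a bracket, and so exchange letters between the brackets or move a surplus letter from one to the other. Hence
$$\rho(p^{-j}\theta^{\alpha_1+\dots+\alpha_j})=[\theta^{\alpha_1}]\cdots[\theta^{\alpha_j}]\qquad(|\alpha_i|\ge\nu)$$
extends $\rho|_{W[\theta]}$ to a ring homomorphism on the commutative ring $B=\bigoplus Wp^{-\lfloor|\alpha|/\nu\rfloor}\theta^\alpha$. It sends $p^{-1}z^\beta$ to $[z^\beta]$ for all $|\beta|\ge\nu$.

Extend $\rho$ to $D_\nu=\cO_X\otimes_WB$ by left $\cO_X$-linearity. The extension is right $B$-linear, and it is left $D$-linear by the Leibniz rule. To prove \eqref{rho}, write $y_{2\ell}$ as a left $D$-combination of monomials of degree $a_{2\ell}$, absorb the coefficients into $y_{2\ell-1}$, and continue. This reduces us to monomials, where \eqref{rho} holds.

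By \eqref{rho}, $\rho$ is right $D$-linear on $p^{-1}J^\nu$. So for $y\in p^{-1}J^\nu$, $f\in\cO_X$ and $u\in B$ we have $\rho(yfu)=\rho(yf)\rho(u)=\rho(y)\rho(fu)$. Since $D$ and $p^{-1}J^\nu$ generate $D_\nu$, the map $\rho$ is multiplicative.
\end{proof}

As $\nu<p-1$, the elements $\theta^\alpha/\alpha!$ lie in $D_\nu$ and tend to $0$ $p$-adically. So \eqref{taylor} is defined for every $p$-adically complete $D_\nu$-module. The series $\sum h^\alpha\theta^\alpha/\alpha!$ is the unique section of the completion of $g^*D_\nu$ which acts on functions as ${g'}^*$. Here existence is Taylor's formula, and uniqueness is seen by evaluating on monomials in the $t_i$. It follows that $\epsilon_{g,g'}$ is well defined, independent of coordinates, transitive, and compatible with base change in $T$. It is horizontal for \eqref{nabla}, because $p^{-1}d({g'}^*t_i)=p^{-1}d(g^*t_i)+dh_i$.

Gluing the $F^*\cF$, we obtain a $\sigma^*A$-line bundle $C^{-1}(\cF)$ with integrable connection. A framing of $\cF$ gives one of $C^{-1}(\cF)$: use lifts with $F\circ x=x\circ\sigma$, and note that $\epsilon$ is the identity at $x$ for two such lifts. Let $M$ be an $A$-module killed by $p$ and by the values of $\gamma$. Then $\theta^\alpha/\alpha!$ acts as $0$ on $\cF\otimes M$ for $|\alpha|\ge p-1$, so
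\begin{equation}\label{usual}
C^{-1}(\cF)\otimes_{\sigma^*A}\sigma^*M=C^{-1}(\cF\otimes_AM),
\end{equation}
with the functor of Section 1 on the right.

\begin{proposition}\label{compat}
On small framed bundles, $C^{-1}$ commutes with the following operations.
\begin{enumerate}
\item[(1)] Extension of scalars along a morphism of divided algebras.
\item[(2)] Pull-back by a pointed morphism $f:Y\to X$ of smooth $W$-schemes.
\item[(3)] $(\cF,\cF')\mapsto(\cF\otimes_{\cO_X}\cF')\otimes_{A\otimes A'}A''$, where $A\to A''\leftarrow A'$ are morphisms of $\ell$-divided algebras with commuting images, and the exponents satisfy $2\ell(a+a'-1)+2<p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The new bundle is small with exponent $ab$, and the actions of $D_{p-2}$ agree by \eqref{rho}.

(2) A section $u$ of $f^*D_\nu$ defines an operator $\rho(u):f^{-1}\cF\to f^*\cF$. We claim that $\rho(y)\rho(u)=\rho(yu)$ for $y\in D_{Y,\nu}$. For $y\in D_Y$ this is the definition of the connection on $f^*\cF$. It remains to treat $y=p^{-1}y_1\cdots y_{2\ell}$ as in \eqref{rho}, and by right linearity we may assume $u\in f^*D$. The chain rule gives $J_Y^j\cdot f^*D\subset f^*D\cdot J^j$. So we can move $u$ to the left through $y_{2\ell},\dots,y_1$ in turn, obtaining $y_1\cdots y_{2\ell}u=\sum u'y'_1\cdots y'_{2\ell}$ with $y'_i\in J^{a_i}$. The same moves are allowed inside $\gamma$, which proves the claim.

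By the claim, $\epsilon_{g,g'}$ for $f^*\cF$ equals $\epsilon_{fg,fg'}$ for $\cF$. So the local isomorphisms $\epsilon_{F_X\circ f,\,f\circ F_Y}$ glue to the required one.

(3) Form the exterior product on $X\times X$. By \eqref{rho}, the operators $\theta^\alpha/\alpha!$ in the variables of either factor are induced from that factor. So the Taylor series is the product of the two Taylor series. Now restrict to the diagonal by (2).
\end{proof}

\section{Construction of the correspondence}

In this section we show that the envelope of $R_N$ is a Fontaine-Laffaille algebra, and we deduce Theorem \ref{main}.

\subsection{Fontaine-Laffaille algebras}

\begin{lemma}\label{length}
Let $Q$ be a finitely generated graded $\Lambda$-module killed by a power of $p$. Then $\len Q(p)\ge\len Q(1)$. If equality holds, $\lambda$ is injective on $Q$.
\end{lemma}

\begin{proof}
The element $\lambda-1$ is injective on $Q$. So both sides of
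$$\len Q(p)-\len\ker(\lambda-p)=\len Q(1)$$
are additive in $Q$. The equality holds for $k[\lambda]$ and for $k$, hence in general. If $\ker\lambda\ne0$, it has a non-zero element killed by $p$, and so $\ker(\lambda-p)\ne0$.
\end{proof}

By a \emph{Fontaine-Laffaille module} we mean such a $Q$ with a $W$-linear bijection $\psi:Q(1)\to\sigma^*Q(p)$. By the lemma, $\lambda$ is then injective on $Q$ and on all $Q/p^jQ$. So $Q$ is the Rees module of a filtration of $Q(1)$ by pure submodules, hence by direct summands. The map $\psi^{-1}$ amounts to $\sigma$-linear maps $\varphi^i:\Fil^i\to Q(1)$ with $\varphi^i|_{\Fil^{i+1}}=p\varphi^{i+1}$ and $\sum\operatorname{Im}\varphi^i=Q(1)$. Thus we recover the finite length objects of \cite{fl}, with no restriction on the weights.

Wintenberger proved that the filtration of such an object has a canonical splitting, which is preserved by all morphisms and is compatible with tensor products \cite[Th\'eor\`eme 3.1.2]{w}; see also \cite{dorat}. In our terms this reads as follows.

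\begin{theorem}[Wintenberger]\label{wint}
For Fontaine-Laffaille modules $Q$ there are isomorphisms $s:Q(0)\otimes_W\Lambda\to Q$ of graded $\Lambda$-modules which are the identity modulo $\lambda$, are functorial in $Q$, and are compatible with $\otimes_\Lambda$.
\end{theorem}

We write $s_c:Q(0)\to Q(c)$ for the specializations. Note that $s_p$ reduces modulo $p$ to the identity of $Q/(p,\lambda)Q$.

\begin{definition}
A \emph{Fontaine family} $(A,\cF,\psi)$ consists of
\begin{enumerate}
\item[(a)] a graded $\ell$-divided $\Lambda$-algebra $(A,I,\gamma)$, finite over $\Lambda$, with $A/I$ free over $k[\lambda]$;
\item[(b)] a framed graded $A$-line bundle $\cF$ with $\lambda$-connection, such that $\cF(p)$ is small;
\item[(c)] an isomorphism of divided algebras $\psi:A(1)\to\sigma^*A(p)$ which carries the framed flat bundle $\cF(1)$ to $C^{-1}(\cF(p))$.
\end{enumerate}
\end{definition}

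In a Fontaine family, $A$ and $I$ are Fontaine-Laffaille modules. The inclusion $I\subset A$, the product and $\gamma$ are morphisms of such modules. So, by Theorem \ref{wint}, \emph{each $s_c:A(0)\to A(c)$ is an isomorphism of divided algebras}. For an $A(0)$-module $M$ we write $M_c$ for the corresponding $A(c)$-module. It is admissible if and only if $M$ is.

\begin{lemma}\label{iso}
In Lemma \ref{env}, let $\psi:T(1)\to\sigma^*S(p)$ be a homomorphism which maps $I$ into $I_S$ and is bijective modulo these ideals. If $\psi$ is surjective modulo $I_S^{[2]}$, it extends to an isomorphism of divided algebras $S(1)\to\sigma^*S(p)$.
\end{lemma}

\begin{proof}
The extension exists by the universal property. Let $L$ be the ideal of the target, and let $L'\subset L$ be the image of the ideal of the source. Then $L=L'+L^{[2]}$. Substituting this into expressions in $j$ elements gives $L^{[j]}\subset L'+L^{[j+1]}$. So $L'=L$ and $\psi$ is surjective. It is bijective by Lemma \ref{length}.
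\end{proof}

\begin{theorem}\label{key}
Assume $2\ell(w+1)+2<p$. Let $S$ be the envelope of $R_N$ with $I_S^{[N]}=0$, and put $\cF=\cE_N\otimes_{R_N}S$. There is a unique $\psi$ such that $(S,\cF,\psi)$ is a Fontaine family.
\end{theorem}

\begin{proof}
The bundle $\cF(p)$ is small with $a=w+1$. By \eqref{usual}, the graded pieces of the $I_S$-adic filtration of $C^{-1}(\cF(p))$ are direct sums of the $C^{-1}(E_i)$. These are the members of $\Sigma$ in some order. By Proposition \ref{univ}, $C^{-1}(\cF(p))$ is therefore induced by a unique homomorphism $\psi:R(1)\to\sigma^*S(p)$. Modulo $I_S$, this homomorphism classifies $\bigoplus C^{-1}(E_i)\otimes(x^*C^{-1}E_i)^\vee$. So it induces an isomorphism $\ol R(1)\cong\sigma^*\ol R(p)$. In particular $\psi(I)\subset I_S$, and $\psi$ factors through $R_N(1)$.

By Lemma \ref{iso} and Nakayama's lemma, it remains to prove that the map to $B=\sigma^*(R(p)/(p,I^2))$ is surjective. By \eqref{usual}, restriction of modules along $R(1)\to B$ is the functor $C^{-1}$ of Section 1. So it is fully faithful.

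Let $\mathfrak r$ be the radical of $B$, and let $\mathfrak r'\subset\mathfrak r$ be the image of $I\subset R(1)$. Since $\mathfrak r^2=0$ and $R(1)\to B/\mathfrak r$ is surjective, $\mathfrak r'$ is an ideal of $B$. The surjection $B/\mathfrak r'\to B/\mathfrak r$ splits over the semisimple algebra $\ol R(1)$. By full faithfulness it splits over $B$. This forces $\mathfrak r'=\mathfrak r$, as required.
\end{proof}

Now take $N\ge3n\ell$, and let $M$ run through the admissible $S(0)$-modules of finite rank over $W_n$. Consider the three functors
\begin{equation}\label{three}
E(M)=\cF(0)\otimes M,\quad V(M)=\cF(1)\otimes M_1,\quad V'(M)=C^{-1}(\cF(p))\otimes\sigma^*M_p.
\end{equation}
By Proposition \ref{univ} and Lemma \ref{modules}, $E$ is an equivalence onto the part of $\HIG^{w,\ell}(X_n)$ built from $\Sigma$. Since $s_1$, $s_p$ and $\psi$ are isomorphisms of divided algebras, $V$ and $V'$ are equivalences onto the corresponding part of $\MIC^{w,\ell}(X_n)$. We define
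\begin{equation}\label{def}
\Phi_n(V(M))=E(M),\qquad \Psi_n(E(M))=V'(M).
\end{equation}

\subsection{Functoriality}

The functors \eqref{three} make sense for any Fontaine family. The next proposition says that any family computes $\Phi_n$ and $\Psi_n$.

\begin{proposition}\label{natural}
Let $(A,\cF,\psi)$ be a Fontaine family with $(A,I_A,\gamma)$ $\ell$-divided. Suppose that $\cF/\cF I_A$ lies in $\cC$ and has depth $\le b$. Let $\ell'\ge b\ell$ and $2\ell'(w+1)+2<p$, and define $\Phi_n,\Psi_n$ using $\Sigma$, $\ell'$ and a sufficiently large $N$. Then \eqref{def} holds for all admissible $A(0)$-modules $M$ of finite rank over $W_n$, through the unique isomorphisms which are the identity on the fibres at $x$.
\end{proposition}

\begin{proof}
Each $\cF I_A^j/\cF I_A^{j+1}$ is a cokernel of a map between sums of shifts of $\cF/\cF I_A$. So $\cF$ lies in $\cC$. It is induced by a graded homomorphism $u:R\to A$ with $u(I)^b\subset I_A$.

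Put $A'=u(R)+I_A$ and $I'=u(I)+I_A$, so that ${I'}^b\subset I_A$. Define a $2\ell'$-ary operation $\gamma'$ on $I'$ by multiplying in groups and applying $\gamma$. An expression which involves $\gamma'$ exactly $j\ge1$ times lies in $I_A^{[j+1]}$, by induction on $j$. Since $I'$ is nilpotent, all long expressions vanish, so $A'$ is $\ell'$-divided. For large $N$, the map $u$ thus extends to a graded morphism $v:S\to A$ from the $\ell'$-divided envelope.

By Proposition \ref{compat}(1), the maps $\psi\circ v(1)$ and $\sigma^*v(p)\circ\psi$ both classify $C^{-1}(\cF(p))$ when restricted to $R(1)$. So they agree on $R(1)$, and hence on $S(1)$. Thus $v$ is a morphism of Fontaine-Laffaille modules, and it commutes with the $s_c$. By \eqref{adm}, admissible modules restrict along $v$ to admissible modules. The assertion follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{natural} with $b=1$ to the families of Theorem \ref{key}. It shows that \eqref{def} is unchanged when $\Sigma$, $w$, $\ell$ or $N$ is increased. Taking the union over $\Sigma$, we obtain the two equivalences. On fibres at $x$ they are the identity and $\sigma^*$, so they preserve ranks and exact sequences. They commute with reduction because admissibility does.

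Let $y\in X(W)$ be another point, and let $(S,\cF,\psi)$ be as in Theorem \ref{key}. Then $P=y^*\cF$ is a free right $S$-module of rank one. The isomorphism $\cF(1)\cong C^{-1}(\cF(p))$ makes it a Fontaine-Laffaille module. The algebra $A=\End_S(P)\cong S$ inherits a divided structure and a map $\psi$. With these, $\cF\otimes_SP^\vee$ is a Fontaine family framed at $y$. The maps $s_c$ for $P$ are compatible with the actions of $A$ and $S$, so they give isomorphisms $(P(0)\otimes M)_c\cong P(c)\otimes M_c$. By Proposition \ref{natural}, the functors defined with $x$ and with $y$ are isomorphic. The isomorphisms are compatible with the above changes, by functoriality of $s$.

(1) For $n=1$, the values of $\gamma$ kill an admissible module, by \eqref{adm}. Since $s_p$ is the identity modulo $p$, we have $\cF(p)\otimes M_p=E(M)$. Now use \eqref{usual}.

(2) By Lemma \ref{jh}(2), the Rees module $\cV$ of $V$ lies in $\cC$ for a suitable $\Sigma$. Let $Q=x^*\cV$ be the graded $R$-module attached to it. The ideal $I^\ell$ kills $(Q/pQ)(1)$, and $Q/pQ$ is graded free over $k[\lambda]$. So $I^\ell Q\subset pQ$. By Lemma \ref{modules}, $Q$ is a graded admissible $S$-module, and so the $Q(c)$ are admissible.

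Let $|\beta|=w+1$ and $|\beta|+|\beta'|\ge\nu$. By \eqref{rho} and \eqref{adm}, the operator $p^{-1}\theta^{\beta+\beta'}$ sends a section $e$ of $\cV(p)=\cF(p)\otimes Q(p)$ to $\theta^\beta e''$, for some $e''$ with $pe''=\theta^{\beta'}e$. We have $\theta^\beta=p\cdot(\theta^\beta/\lambda)$ on $\cV(p)$, so this operator is $\theta^{\beta+\beta'}/\lambda$. Hence $C^{-1}(\cF(p))\otimes\sigma^*Q(p)$ is the bundle $C^{-1}(\cV(p))$ of Section 1.

The Fontaine-Faltings structure thus gives a bijection $Q(1)\to\sigma^*Q(p)$ which is $R(1)$-linear via $\psi$. It is $S(1)$-linear by Lemma \ref{modules}. So $S\otimes_\Lambda Q\to Q$ is a morphism of Fontaine-Laffaille modules, and Theorem \ref{wint} gives $Q(0)_c\cong Q(c)$. For $M=Q(0)$ we get $E(M)=\gr V$ and $V(M)\cong V\cong V'(M)$.

(3) Let $f:Y\to X$ be a morphism, which we may assume pointed. Take $\Sigma$ consisting of bundles of rank $\le r$. By Proposition \ref{compat}(2), $(S,f^*\cF,\psi)$ is a Fontaine family on $Y$. The $f^*\cV_i$ are Rees modules of periodic bundles. By Lemma \ref{jh}(2), they have depth $\le r$ in the category $\cC$ of a suitable set on $Y$. We conclude by Proposition \ref{natural} with $b=r$ and $\ell'=r^2$.

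Next take two bundles of ranks $r_1,r_2$ with $r_1r_2\le r$. Let $\Sigma,\Sigma'$ consist of the members of the flows of their stable factors. Let $R,R'$ be the algebras of Proposition \ref{univ}, and let $(S,\cF,\psi)$, $(S',\cF',\psi')$ be the families of Theorem \ref{key}. Let $A$ be the envelope of $T=R_N\otimes_\Lambda R'_N$ with respect to the kernel $I_T$ of $T\to\ol R\otimes\ol R'$.

An element which commutes with the arguments of $\gamma$ commutes with its value. So the morphisms $S\to A\leftarrow S'$ have commuting images. Hence $\psi$ and $\psi'$ define a homomorphism $T(1)\to\sigma^*A(p)$. It satisfies the hypotheses of Lemma \ref{iso}, because both factors do. By Proposition \ref{compat}(3), $(\cF\otimes\cF')\otimes A$ becomes a Fontaine family. Both $S\to A$ and $S'\to A$ are morphisms of Fontaine-Laffaille modules.

Let $M,M'$ be the modules of our two bundles. Then $I_T^{r_1+r_2-1}$ kills $(M\otimes M')/p$, and $r_1+r_2-1\le r=\ell$. So $M\otimes M'$ is an admissible $A(0)$-module, and $(M\otimes M')_c=M_c\otimes M'_c$ over $T(c)$. The $\cV_i\otimes\cV'_j$ are Rees modules of periodic bundles of rank $\le r$ and level $\le r-1$. We conclude again by Lemma \ref{jh}(2) and Proposition \ref{natural}.

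(4) If $w=0$, then $\cV_i=V_i[\lambda]$. So the part of $\cE_N$ of degree $\ge0$ is a subobject in $\cC$. Its fibre contains $1$, so it is all of $\cE_N$. Hence $R_N$ and $S$ live in degrees $\ge0$, and $\cF=\cF^0\otimes_{S^0}S$ as a sheaf, where the superscript denotes the part of degree $0$. The map $s$ is the identity of $S^0$ in degree $0$. So $E(M)$ and $V(M)$ both have the underlying bundle $\cF^0\otimes_{S^0}M$.
\end{proof}

\section{A comparison of de Rham and Higgs cohomologies}

In this section we prove that the correspondence preserves cohomology. For a $c$-connection $G$, let $G\otimes\Omega^\bullet_X$ be the complex with differential $e\otimes\omega\mapsto\nabla e\wedge\omega+c\,e\otimes d\omega$, and put $R\Gamma(G)=R\Gamma(X,G\otimes\Omega_X^\bullet)$. This is Higgs cohomology for $c=0$ and de Rham cohomology for $c=1$.

\begin{theorem}\label{coh}
In the situation of Theorem \ref{main}, assume also $2\ell(w+1)+d<p$. Then for $V\in\MIC^{w,\ell}(X_n)$ and $E\in\HIG^{w,\ell}(X_n)$ there are isomorphisms
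$$R\Gamma(\Phi_nV)\cong R\Gamma(V),\qquad R\Gamma(\Psi_nE)\cong\sigma^*R\Gamma(E)$$
in the derived category of $W_n$-modules.
\end{theorem}

We first compare a $p$-connection with its inverse Cartier transform.

\begin{proposition}\label{cartier}
Let $A$ be an $\ell$-divided $W$-algebra of finite length. Let $\cF$ be an $A$-line bundle with $p$-connection which is small with exponent $a$, and assume $2\ell a+d<p$. Then $\sigma^*R\Gamma(\cF)\cong R\Gamma(C^{-1}\cF)$ in the derived category of right $\sigma^*A$-modules.
\end{proposition}

\begin{proof}
Put $\nu=2\ell a+1$, so that $\nu\le p-2$ and $\nu\le p-d$. Choose a finite cover by affine opens $U_i$ with coordinates and with lifts $F_i$ of Frobenius.

First we join these lifts over simplices. For $\mathbf i=(i_0<\dots<i_r)$, let $U=U_{\mathbf i}$ be the intersection and put
$$B_{\mathbf i}=\cO(U)[[y_0,\dots,y_r]]/(y_0+\dots+y_r-p)=\cO(U)[[y_1,\dots,y_r]].$$
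By induction on $r$, we choose $\sigma$-linear ring homomorphisms $\cO(U)\to B_{\mathbf i}$ which are given by $F_i$ for $r=0$, and which reduce modulo $y_j$ to the one for $\mathbf i\setminus\{i_j\}$. This is possible because the $y_j$ form a regular sequence in any order. The given maps glue modulo $y_0\cdots y_r$, and we lift by smoothness.

Now substitute $y_j=pu_j$, where $u_0+\dots+u_r=1$ defines the formal simplex $\Delta^r$. We get morphisms $F_{\mathbf i}:U\times\Delta^r\to U$ which are congruent to $F_{i_0}\circ\mathrm{pr}$ modulo $p$. For a $q$-form $\omega$, send $e\otimes\omega$ to $F_{\mathbf i}^*e\otimes p^{-q}F_{\mathbf i}^*\omega$ and apply $\epsilon$. This gives morphisms of complexes
$$\mu_{\mathbf i}:\sigma^*(\cF\otimes\Omega^\bullet_U)\lra\mathrm{pr}^*C^{-1}(\cF)\otimes\Omega^\bullet_{U\times\Delta^r},$$
which are compatible with restriction to faces.

Next we integrate over $\Delta^r$. To do so, we replace $\cF$ by the $p$-adic completion $\hat D_\nu$, which has no $p$-torsion. All the maps are right $\hat D_\nu$-linear, so we can tensor with $\cF$ at the end. In coordinates,
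$$\mu_{\mathbf i}(e\otimes dt_L)=\sum_\alpha\frac{h^\alpha}{\alpha!}F_{i_0}^*(\theta^\alpha e)\otimes\bigwedge_{j\in L}\bigl(p^{-1}dF_{i_0}^*t_j+dh_j\bigr),$$
where $h_j=p^{-1}H_j(pu_1,\dots,pu_r)$ and $H_j\in(y_1,\dots,y_r)B_{\mathbf i}$.

Consider the part with a given $\alpha$ and with $q'\le d$ factors $dh_j$. The form $(H^\alpha/\alpha!)\bigwedge dH_j$ is a series in the $(y^\beta/\beta!)\,dy_{L'}$ with $|\beta|+|L'|\ge|\alpha|+q'$, and its coefficients are integral forms on $U$. Substitute $y=pu$ and divide by $p^{|\alpha|+q'}$. Then $(u^\beta/\beta!)\,du_{L'}$ appears with the factor $p^{|\beta|+|L'|-|\alpha|-q'}\theta^\alpha$. Hence
\begin{equation}\label{estimate}
\text{the coefficient of }\frac{u^\beta}{\beta!}du_{L'}\text{ lies in }F_{i_0}^*\bigl(J^{|\beta|+|L'|-d}\hat D_\nu\bigr)\otimes\Omega_U^\bullet,
\end{equation}
where $J^j=D$ for $j\le0$.

We have $J^{j\nu}\subset p^jD_\nu$ and $1/\nu>1/(p-1)$. So the valuation of the coefficient of $u^\beta$ grows at least linearly in $|\beta|$. Series with this property are stable under differentiation, restriction to faces, and continuous linear maps of the coefficients. After inverting $p$, they can be integrated term by term, using
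$$\int_{\Delta^r}\frac{u^\beta}{\beta!}\,du_1\cdots du_r=\frac1{(|\beta|+r)!},$$
because $(|\beta|+r)!/\beta!$ has valuation $O(\log|\beta|)$. Stokes' formula holds for them by continuity.

No denominators occur in $\int\mu_{\mathbf i}$. Indeed, put $m=|\beta|+r$ and suppose that $m!$ has valuation $j\ge1$. Then
$$m-d\ge j(p-1)+1-d\ge j(p-d)\ge j\nu,$$
so $J^{m-d}\subset m!\,D_\nu$, and we apply \eqref{estimate}. By Stokes' formula, the $\int\mu_{\mathbf i}$, with the usual signs, form a morphism of complexes. After tensoring with $\cF$, it is a $\sigma^*A$-linear morphism from $\sigma^*(\cF\otimes\Omega^\bullet_X)$ to the \v Cech resolution of $C^{-1}(\cF)\otimes\Omega_X^\bullet$.

Finally we check on $U_i$ that it is a quasi-isomorphism. There the projection from the \v Cech resolution to its component of index $i$ is a quasi-isomorphism, and the composite is $\mu_{(i)}$. The map $\mu_{(i)}$ is defined for every $p$-connection $G$, and its source and target are exact in $G$. A power of $J$ kills $\cF$, so we may assume $JG=0$. Then $\mu_{(i)}$ is a quasi-isomorphism by the Cartier isomorphism.
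\end{proof}

\begin{proof}[Proof of Theorem \ref{coh}]
Let $(S,\cF,\psi)$ be as in Theorem \ref{key}. The \v Cech complex of $\cF\otimes\Omega_X^\bullet$ is a bounded complex of flat graded right $S$-modules, if we place $\Omega^q_X$ in degree $-q$. Its cohomology is finitely generated. The quotient $S/(I_S,\lambda)$ is semisimple, and $(I_S,\lambda)$ is the graded radical of $S$. So this complex has a minimal resolution $K$: a bounded above complex of finitely generated graded projective modules whose differential vanishes modulo $(I_S,\lambda)$. For every $S(c)$-module $M'$, the complex $K(c)\otimes M'$ computes $R\Gamma(\cF(c)\otimes M')$.

Identify $S(1)$ with $\sigma^*S(p)$ by $\psi$. Proposition \ref{cartier} gives a homotopy equivalence $\sigma^*K(p)\to K(1)$. The ideal $I_S(p)$ is nilpotent and contains $\lambda=p$, so $K(p)$ is a minimal complex. Hence the composite with a homotopy inverse is an automorphism, and our map is injective in each degree. The element $\lambda$ is injective on $S$, hence on each $K^j$. So $K^j(p)$ and $K^j(1)$ have the same length, by the proof of Lemma \ref{length}. Therefore the map is an isomorphism of complexes.

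Thus $K$ is a complex of Fontaine-Laffaille modules, and the action $K\otimes_\Lambda S\to K$ is a morphism of such complexes. By Theorem \ref{wint}, $s_c:K(0)\to K(c)$ is an isomorphism of complexes which is semilinear over $s_c:S(0)\to S(c)$. For an admissible $S(0)$-module $M$ we get
$$R\Gamma(E(M))\cong K(0)\otimes M\cong K(c)\otimes M_c.$$
For $c=1$ the right hand side is $R\Gamma(V(M))$. For $c=p$ its twist by $\sigma^*$ is $R\Gamma(V'(M))$. By \eqref{def}, this proves the theorem.
\end{proof}

\end{document}
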